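\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}

\title{Online Combinatorial Optimization in Sub-linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend sub-linear space online learning from the experts problem to linear optimization over an arbitrary finite set $X\subseteq[0,1]^n$. If optimal values over $X$ can be certified with $\beta$ bits, then $\Ot(\beta)$ bits of memory suffice to match the regret bound of online gradient descent against an oblivious adversary, up to polylogarithmic factors. Thus shortest paths, spanning trees, arborescences and perfect matchings can be learned with memory near-linear in the number of \emph{vertices}. Linear programs in standard form can be learned with memory near-linear in the number of \emph{constraints}.

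Additional memory lowers the regret at a rate that we prove optimal. For permutations of $m$ items, the minimax regret over $T$ rounds with $S$ bits is $\widetilde\Theta(\min\{mT,\,m^2\sqrt{T/S}\})$ when $m\polylog(mT)\le S\le m^2$, and it is linear in $T$ when $S\le m/2-1$.
\end{abstract}

\section{Introduction}

In online combinatorial optimization, a learner repeatedly picks a decision from a set $X\subseteq[0,1]^n$, such as a route, a ranking or an assignment. It then sees a loss vector $c_t\in[0,1]^n$ and pays the inner product. The aim is to lose little more than the best fixed decision over $T$ rounds. Although $X$ is usually exponentially large, regret $\poly(n)\sqrt T$ is attained by gradient descent \cite{Zin03}, by following the perturbed leader \cite{KV05}, and by variants of multiplicative weights \cite{TW03,HW09,KWK10}. All of these methods keep a number for each of the $n$ coordinates. To learn a matching, they store a weight for every edge.

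For the experts problem, where $X$ consists of the unit vectors, much less memory is enough. Srinivas, Woodruff, Xu and Zhou \cite{SWXZ22} proved that $S$ bits force regret $\Omega(\sqrt{nT/S})$. Peng and Zhang \cite{PZ23} gave the first algorithm with sub-linear space and sub-linear regret on worst-case sequences, and Peng and Rubinstein \cite{PR23} matched the lower bound up to polylogarithmic factors. These algorithms find a good expert by sampling experts at random. Applied to a combinatorial set, they have regret proportional to $\sqrt{|X|}$, which is useless until $T$ is exponentially large.

Peng and Zhang close by asking for sub-linear space algorithms for the applications of multiplicative weights. We take up the question for linear optimization in general:
\begin{center}
\emph{Which decision sets admit $\poly(n)\sqrt T$ regret with far fewer than $n$ bits of memory?}
\end{center}
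We show that every set with short optimality certificates does.

\subsection{Our results}

Let $h(z)=\min_{x\in X}\ip zx$. A \emph{certificate} for a cost vector $z$ is a vector $z'\le z$ with $h(z')=h(z)$. It proves the lower bound on the optimum, and duality often provides one with a short description. For shortest paths, for example, one distance label per vertex is enough. The \emph{certificate length} of $X$ is the number of bits needed to name a certificate for polynomially bounded integer costs (Definition~\ref{def:cert}). We write $\Ot(\cdot)$ to hide factors polylogarithmic in $nT$.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro}
Let $X$ have certificate length $\beta\ge1$, and let $S\ge\beta\polylog(nT)$. There is an algorithm with $S$ bits of memory whose regret against every $x\in X$ is
\[
\Ot\Big(\|x\|_1\sqrt T+\|x\|_2\sqrt{\beta nT/S}\Big)
\]
with high probability against an oblivious adversary.
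\end{theorem}

At $S=\Ot(\beta)$ the bound is $\Ot(\|x\|_2\sqrt{nT})$, the usual guarantee of online gradient descent. Some instances follow (see Proposition~\ref{prop:examples}).
\begin{itemize}
\item Paths, spanning trees, arborescences and perfect matchings in a graph with $m$ vertices and $n$ edges: regret $\Ot(\sqrt{mnT})$ with $\Ot(m)$ bits. The graph need not be acyclic or bipartite.
\item Bases of a matroid of rank $m$, or common bases of two such matroids: the same bounds.
\item A polytope $\{x\ge0:Ax=b\}\subseteq[0,1]^n$ with $m$ equations: regret $\Ot(\|x\|_2\sqrt{nT})$ with $\Ot(m)$ bits. This covers discounted Markov decision processes with $m$ states, known transitions and adversarial losses. The case of the simplex gives a new proof of the bound of \cite{PR23}.
\end{itemize}

As in \cite{PZ23}, memory means the state carried from one round to the next. Theorem~\ref{thm:intro} does not restrict computation within a round. We can bound that too, by a space-preserving reduction from online to offline optimization.

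\begin{theorem}[Informal, see Theorem~\ref{thm:efficient}]
Suppose that a polynomial-time algorithm computes an optimal solution and a $\beta$-bit certificate in space $S_0$. Then the learner runs in polynomial time and in $O(S+S_0)$ bits, work space included.
\end{theorem}

In particular, online shortest paths, spanning trees and bipartite matchings need only $\Ot(m)$ bits in total, the space budget of semi-streaming algorithms. The dependence on $S$ cannot be improved.

\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]
For perfect matchings in $K_{m,m}$, where $n=m^2$, every algorithm with $S\le n$ bits has regret $\Omega(m\min\{T,\sqrt{nT/S}\})$. If $S\le m/2-1$, its regret is $\Omega(mT)$. The same bounds hold for paths and spanning trees in a multigraph with $m+1$ vertices and $n$ edges.
\end{theorem}

Theorem~\ref{thm:intro} also tolerates limited adaptivity. Suppose the adversary sees the learner's current mixed strategy and may then move the loss vector within an unknown subspace of dimension $r$. The theorem continues to hold with $\beta+r$ in place of $\beta$. For example, in a repeated game with an unknown payoff matrix of rank $r\ge 1$, a player with $n$ actions and $\Ot(r)$ bits has regret $\Ot(\sqrt{nT})$ against any opponent. The hard games in \cite[Section~5]{PZ23} have this form, and they show that the linear dependence on $r$ is necessary.

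\subsection{Technical overview}

\paragraph{Prices.}
In each round the learner posts a price vector $z_t$, and it plays so that its total loss is at most $\sum_t h(z_t)+O(1)$. Its regret against $x$ is then essentially at most $\ip{\sum_t(z_t-c_t)}{x}$. It therefore suffices to keep the \emph{gain} $\sum_t (z_t(i)-c_t(i))$ of each coordinate small. For a coordinate held in memory this is easy: we lower its price when its gain builds up. The difficulty lies with the other coordinates. We cannot pass their gains to a low-space experts algorithm, because the prices would depend on that algorithm's choices. General adaptive adversaries force $\widetilde\Omega(\sqrt n)$ memory even for experts \cite{PR23}.

\paragraph{Bounding regret.}
Consider a dyadic time interval with halves $J'$ and $J''$. At the end of $J'$ we sample coordinates with probability proportional to the square of their gain in $J'$, and we hold them during $J''$. No sampled coordinate gains much in $J''$. Suppose that the total price over $J''$ has a description of $\beta$ bits. Then the set of coordinates that do gain much in $J''$ is one of $2^\beta$ sets fixed in advance, and it avoids the sample. By a union bound, these coordinates gained little in $J'$. Hence the gain vectors of the two halves are nearly orthogonal, and their Euclidean norms add in squares. This gives growth like $\sqrt T$.

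\paragraph{Compressing prices.}
A sum of many certificates need not have a short description. At the end of each dyadic interval we therefore replace the accumulated price by its own certificate. This keeps the optimal value and can only lower the gains.

\paragraph{Bounding memory.}
We cannot store the gains in order to sample from them. Instead, we view the gain of a coordinate as a stack of tokens that drains at a fixed rate, and we store only a few randomly marked tokens. The norm bound that controls the regret also controls the number of tokens.

\subsection{Compared with Peng \& Zhang and Peng \& Rubinstein}

We share with \cite{PZ23,PR23} the plan of maintaining small random pools at several time scales. Their pools contain whole decisions, and their eviction rules compare the losses of these decisions. Our pools contain coordinates. A single edge may be of no use until many other edges are found, so we measure its promise by its price. Their analyses follow the fate of the best expert had it been sampled, whereas ours bounds the norm of the whole gain vector. When $X$ is a product of simplices, one can run their algorithms separately on each factor. We know of no such decomposition for matchings or for general linear programs.

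\subsection{Related work}

\paragraph{Online learning with limited resources.}
Further results on experts in small space appear in \cite{ACNS23,WZZ23}. Braverman, Garg, Wang, Woodruff and Zhou \cite{BGW26} treat limited queries and sliding windows. Asi, Feldman, Kale, Koren, Singhal and Talwar \cite{AFK26} bound the number of distinct experts followed, rather than the memory; they also use the fact that few experts beat a random sample. These works concern unstructured experts. To our knowledge, no earlier algorithm achieves $\poly(n)\sqrt T$ regret for matchings or general linear programs in sub-linear space. For regret bounds with unrestricted memory, see \cite{ABL14}.

\paragraph{Sources of our tools.}
The argument that a dual solution for a sample is violated by few other elements is due to Clarkson \cite{Cla95}. Assadi \cite{Ass25} used it, with a union bound over dual solutions, for offline matching in the semi-streaming model. Our Euclidean potential is that of regret matching \cite{HM00}, and our compression follows the merge-and-reduce pattern \cite{BS80}. The stacks are a variant of sample-and-hold for signed updates \cite{CCD12}. Section~\ref{sec:block} combines the Prod update \cite{CMS07}, dyadic learning rates \cite{DGS15} and a constraint reduction in the style of \cite{CO18}. The information inequality in Section~\ref{sec:lower} follows Shamir \cite{Sha14}.

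\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:block} gives the price-setting subroutine, and Section~\ref{sec:full} proves the main theorem. Section~\ref{sec:apps} covers the applications and the implementation. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:con} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
Inequalities, maxima and positive parts $(\cdot)_+$ of vectors are coordinatewise. For a sequence of vectors $a_t$ and an interval $I$, we write $a_I=\sum_{t\in I}a_t$. In the upper bound we pad with zero losses so that $T=2^L$ with $L\ge1$. We set
\[
\Lambda=\ln(6nT^3),\qquad\text{so that }\Lambda>3.8\text{ and }L\le\Lambda/2.
\]
A \emph{window} of \emph{level} $s\in\{0,\dots,L\}$ is an interval $\{(j-1)2^s+1,\dots,j2^s\}\subseteq[T]$. A window $J$ of positive level has two halves, a \emph{left} window $J'$ and a \emph{right} window $J''$, which we call siblings.

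\subsection{Online combinatorial optimization}

\begin{definition}[Online learning with bounded memory]
The learner knows $T$ and a finite nonempty set $X\subseteq[0,1]^n$. In round $t$ it computes a distribution $\mu_t$ on $X$ from its memory state and plays $x_t\sim\mu_t$. It then gets read access to $c_t\in[0,1]^n$ and updates its state. It uses $S$ bits if the state always takes at most $2^S$ values. With $\bar x_t$ the mean of $\mu_t$, its regret against $x\in X$ is
\[
\Reg(x)=\sum_{t=1}^T\ip{c_t}{\bar x_t-x}.
\]
\end{definition}

By Azuma's inequality, replacing $\bar x_t$ by $x_t$ changes the regret by $O(\max_{x\in X}\|x\|_1\sqrt{T\Lambda})$ with high probability.

\begin{definition}[Rank-$r$ adversary]
A rank-$r$ adversary fixes in advance vectors $c^0_1,\dots,c^0_T\in\R^n$ and a subspace $W\subseteq\R^n$ of dimension at most $r$. The learner knows neither. In round $t$ the adversary sees $\mu_1,\dots,\mu_t$ and $x_1,\dots,x_{t-1}$, and chooses $c_t\in(c_t^0+W)\cap[0,1]^n$. An \emph{oblivious} adversary has rank $0$.
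\end{definition}

We condition on the adversary's coins, so it is deterministic. The function $h(z)=\min_{x\in X}\ip zx$ is monotone, positively homogeneous and superadditive, hence concave.

\begin{definition}[Certificate length]\label{def:cert}
A set $\mathcal C\subseteq\{0,\dots,N\}^n$ is a \emph{certificate family at resolution $N$} if for every $z\in\{0,\dots,N\}^n$ there is $z'\in\mathcal C$ with $z'\le z$ and $h(z')=h(z)$. The \emph{certificate length} $\beta_X(N)$ is the least integer $\beta$ for which such a family of size at most $2^\beta$ exists.
\end{definition}

\subsection{Mathematical tools}

\begin{lemma}[Sign patterns]\label{lem:signs}
Let $\phi_1,\dots,\phi_k$ be affine functions on $\R^m$. As $y$ ranges over $\R^m$, there are at most $(k+1)^m$ distinct sets $\{j:\phi_j(y)>0\}$.
\end{lemma}

After a small constant is subtracted from every function, each such set corresponds to a full-dimensional cell of a hyperplane arrangement. The lemma is then the standard cell count \cite[Section~6.1]{Mat02}. We also use the Chernoff bound: a binomial variable with mean at most $M$ exceeds $2M$ with probability at most $e^{-M/3}$. Finally, $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$.

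\section{The building block}\label{sec:block}

In this section, each window $J$ of level less than $L$ comes with a \emph{pool} $R_J\subseteq[n]$, announced when $J$ begins. The pools and the losses may be chosen adaptively. Set
\[
\xi=\frac1{nT},\qquad\omega=\frac1{nT^2},\qquad\eta_s=2^{-1-\lceil s/2\rceil},\qquad\theta_s=3\Lambda\,2^{s/2}.
\]

\begin{proposition}[Baseline guarantee]\label{prop:baseline}
\textsc{Baseline} (Algorithm~\ref{alg:baseline}) produces distributions $\mu_t$ and prices $z_t\in[0,1]^n$, whose entries are multiples of $\xi$, such that
\begin{enumerate}[(i)]
\item $\sum_t\ip{c_t}{\bar x_t}\le\sum_th(z_t)+4$;
\item $z_J(i)-c_J(i)\le\theta_s$ for every window $J$ of level $s<L$ and every $i\in R_J$.
\end{enumerate}
It stores $O(\Lambda)$ bits for each member of each current pool.
\end{proposition}

\subsection{Baseline algorithm}

The algorithm keeps a weight for each pool member. The weights determine a target $v$, which says how much of each coordinate we would like to use. The target need not be feasible. The next lemma turns it into a feasible play and a price.

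\begin{lemma}[Prices]\label{lem:prices}
For every $v\in\R^n_{\ge0}$ there are a distribution $\mu$ on $X$ with mean $\bar x$, and a vector $z\in[0,1]^n$ whose entries are multiples of $\xi$, such that $z(i)=0$ whenever $v(i)\ge1$, and
\begin{equation}\label{eq:prices}
\ip c{\bar x-v}\le h(z)-\ip zv+2/T\qquad\text{for all }c\in[0,1]^n.
\end{equation}
\end{lemma}

\begin{proof}
By the minimax theorem,
\[
\min_{\bar x\in\operatorname{conv}X}\ \max_{c\in[0,1]^n}\ip c{\bar x-v}=\max_{z\in[0,1]^n}\big(h(z)-\ip zv\big).
\]
Take optimal $\bar x$ and $z$. If $v(i)\ge1$, set $z(i)$ to $0$. This lowers $h(z)$ by at most the old value of $z(i)$, and it lowers $\ip zv$ by at least that much. Round the other coordinates up to multiples of $\xi$. This does not lower $h(z)$, and it raises $\ip zv$ by at most $n\xi=1/T$.
\end{proof}

\begin{algorithm}[\textsc{Baseline}]\label{alg:baseline}
Write $\eta_J=\eta_s$ for a window $J$ of level $s$. In round $t$:
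\begin{enumerate}
\item For each window $J$ that begins at $t$ and each $i\in R_J$, create a weight $w_{J,i}=\omega$.
\item Let $v_t(i)=\sum_J\eta_Jw_{J,i}$, summed over the windows $J\ni t$ with $i\in R_J$.
\item Obtain $\mu_t$ and $z_t$ from Lemma~\ref{lem:prices} with $v=v_t$, and play $x_t\sim\mu_t$.
\item Multiply each $w_{J,i}$ by $1+\eta_J(z_t(i)-c_t(i))$, and round it up to a multiple of $\omega$.
\item Discard the weights of the windows that end at $t$.
\end{enumerate}
\end{algorithm}

\subsection{Analysis of the baseline algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:baseline}]
(i) Let $\Phi_t$ be the total weight after Step~1 of round $t$, and let $\Phi_{T+1}=0$. At most $nL$ weights exist at a time, and $nL\omega\le1/T$. Each weight present in round $t+1$ was either created with value $\omega$ or rounded up by less than $\omega$. Discarding weights only lowers the total. Hence $\Phi_1\le1/T$ and
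\[
\Phi_{t+1}\le\Phi_t+\ip{v_t}{z_t-c_t}+1/T.
\]
Applying \eqref{eq:prices} with $c=c_t$ gives
\[
\ip{c_t}{\bar x_t}\le h(z_t)-\ip{v_t}{z_t-c_t}+2/T\le h(z_t)+\Phi_t-\Phi_{t+1}+3/T.
\]
Summing over $t$ proves (i).

(ii) Fix $J$ and $i\in R_J$, and let $\eta=\eta_s\le1/2$. The weight $w_{J,i}$ can increase only when $z_t(i)>0$. In that case $v_t(i)<1$, so the weight is below $1/\eta$ before the update. It is at most $3/(2\eta)+\omega\le2/\eta$ after the update. Thus the weight is always a multiple of $\omega$ in $[\omega,2/\eta]$, and it takes $O(\Lambda)$ bits. After its last update,
\[
\frac2\eta\ge\omega\prod_{t\in J}\big(1+\eta(z_t(i)-c_t(i))\big)\ge\omega\exp\big(\eta(z_J(i)-c_J(i))-\eta^22^s\big).
\]
We have $2\cdot2^{s/2}\le1/\eta\le2\sqrt2\cdot2^{s/2}$ and $\ln(2/(\eta\omega))\le\Lambda$. Therefore
\[
z_J(i)-c_J(i)\le\eta2^s+\Lambda/\eta\le(1/2+2\sqrt2\,\Lambda)2^{s/2}\le\theta_s.\qedhere
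\]
\end{proof}

\section{Full algorithm and analysis}\label{sec:full}

\begin{theorem}[Main algorithmic result]\label{thm:main}
Suppose that $X$ has a certificate family $\mathcal C$ at resolution $nT^2$ with $|\mathcal C|\le2^\beta$. Let $r\ge0$ and $d=\beta+(r+1)\Lambda$, and let $K\ge d$ be an integer. There is an algorithm that uses $O(K\Lambda^7)$ bits and has the following guarantee against every rank-$r$ adversary. With probability at least $1-1/(nT)$,
\[
\Reg(x)\le4+8\Lambda\|x\|_1\sqrt T+\Lambda\|x\|_2\sqrt{dnT/K}\qquad\text{for all }x\in X.
\]
\end{theorem}

\subsection{Full algorithm}

\paragraph{Compressed prices.}
Let $z\in[0,T]^n$ have entries that are multiples of $\xi$. Then $z/\xi\in\{0,\dots,nT^2\}^n$, so we can fix $\Pi(z)\in\xi\mathcal C$ with $\Pi(z)\le z$ and $h(\Pi(z))=h(z)$. At the end of each window we compute its \emph{compressed price}:
\[
Z^{\{t\}}=\Pi(z_t),\qquad Z^J=\Pi(Z^{J'}+Z^{J''})\quad\text{for }|J|>1.
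\]
By induction and the superadditivity of $h$,
\begin{equation}\label{eq:compress}
0\le Z^J\le z_J\qquad\text{and}\qquad h(Z^J)\ge\sum_{t\in J}h(z_t).
\end{equation}
In particular, $\Pi$ is only applied to vectors in its domain. For $|J|>1$ define the \emph{rebate} $\delta^J=Z^{J'}+Z^{J''}-Z^J\ge0$. The \emph{gain} in round $t$ is the vector
\[
g_t=Z^{\{t\}}-c_t-\sum_{J:\ |J|>1,\ \max J=t}\delta^J.
\]
It can be computed at the end of round $t$, one entry at a time. For this we store $Z^{J'}$ for each left window $J'$ until its sibling ends.

\paragraph{Samplers.}
Every left window has one sampler for each \emph{slope} $\gamma\in\{2^{-1},\dots,2^{-L}\}$. The sampler simulates $n$ stacks of tokens, all empty when the window begins. In round $t$ of the window, let
\[
\Delta_t(i)=\lfloor T(g_t(i)-\gamma)\rfloor.
\]
If $\Delta_t(i)>0$, it pushes $\Delta_t(i)$ tokens on stack $i$. Otherwise it pops $|\Delta_t(i)|$ tokens, or all of them if there are fewer. Each pushed token is \emph{marked} independently with probability
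\[
p_\gamma=\min\Big\{1,\frac{16K\gamma}{nT}\Big\}.
\]
The sampler stores only the marked tokens that are still on a stack. For each one, it records the coordinate and the number of tokens above it. These records can be updated from $\Delta_t$ alone.

\begin{algorithm}[\textsc{FullAlgo}]\label{alg:full}
Let $M=300K\Lambda^4$. Left windows have empty pools. In round $t$:
\begin{enumerate}
\item Run round $t$ of \textsc{Baseline}.
\item Compute $Z^J$ for the windows that end at $t$.
\item Feed $g_t$ to the samplers of the left windows that contain $t$. If some sampler holds more than $2M$ marked tokens, \emph{abort} and play a fixed decision from then on.
\item If a left window $J'$ ends at $t$, let the pool $R_{J''}$ of its sibling consist of the coordinates that have a marked token in some sampler of $J'$. Discard these samplers.
\end{enumerate}
\end{algorithm}

\subsection{Analysis of \textsc{FullAlgo}}

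We analyze the algorithm with the abort rule removed, and show at the end that the rule is unlikely to apply. For a window $J$, define the vector of largest suffix gains
\[
u^J(i)=\max\{g_I(i):I\text{ is a suffix of }J\text{, possibly empty}\}.
\]
The height of a stack is likewise the largest suffix sum of its increments so far, where the empty suffix is allowed.

We use one independence property throughout. The marks placed by the samplers of a left window $J'$ affect no pool, price or play until $J'$ has ended. The adversary sees only the distributions and the plays, so the marks do not affect the losses in $J'$ either. Fix all the other random choices of the algorithm. Then $g_t$ is determined for all $t\le\max J'$, and so are the stacks of $J'$. The marks on these stacks remain independent, with their original probabilities.

\subsubsection{Regret analysis}

\begin{lemma}[Gains]\label{lem:gains}
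We have $g_t\le1$ in every round, and $g_J\le Z^J-c_J$ for every window $J$. Moreover, $\Reg(x)\le4+\ip{g_{[T]}}x$ for all $x\in X$.
\end{lemma}

\begin{proof}
The first claim holds because $Z^{\{t\}}\le z_t\le1$. The rebates of the windows contained in $J$ telescope to $\sum_{t\in J}Z^{\{t\}}-Z^J$. Any further rebates subtracted in $g_J$ are nonnegative, and there are none when $J=[T]$. Hence $g_J\le Z^J-c_J$, with equality for $J=[T]$. By Proposition~\ref{prop:baseline}(i) and \eqref{eq:compress},
\[
\sum_t\ip{c_t}{\bar x_t}-4\le h(Z^{[T]})\le\ip{Z^{[T]}}x=\ip{c_{[T]}}x+\ip{g_{[T]}}x.\qedhere
\]
\end{proof}

\begin{lemma}[Sampling]\label{lem:sampling}
Let $J',J''$ be siblings of level $s$, and fix all randomness except the marks of $J'$. Then the events $\{i\notin R_{J''}\}$, $i\in[n]$, are independent. If $u^{J'}(i)>\theta_s$, then
\[
\Pr[i\notin R_{J''}]\le\exp\Big(-\frac{K\,u^{J'}(i)^2}{n2^s}\Big).
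\]
\end{lemma}

\begin{proof}
Different coordinates have different tokens, which gives independence. Let $u=u^{J'}(i)$. We have $8<\theta_s<u\le2^s$. Let $\gamma$ be the power of two in $(u/2^{s+3},\,u/2^{s+2}]$. Then $1/T<\gamma\le1/4$, so $\gamma$ is one of the slopes. Since $T\gamma\ge1$, its sampler has $\Delta_t(i)\ge T(g_t(i)-2\gamma)$.

Sum this inequality over the suffix that attains $u$. The final height of stack $i$ is at least $T(u-2\gamma2^s)\ge Tu/2$. If $p_\gamma=1$, then $i\in R_{J''}$ surely. Otherwise, the probability that the stack has no marked token is at most
\[
\exp(-p_\gamma Tu/2)=\exp(-8K\gamma u/n)\le\exp\big(-Ku^2/(n2^s)\big).\qedhere
\]
\end{proof}

For a right window $J''$ of level $s$, define its set of \emph{violators}
\[
V(J'')=\{i:Z^{J''}(i)-c_{J''}(i)>\theta_s\}.
\]
The next lemma is the only step that uses both the size of $\mathcal C$ and the rank of the adversary.

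\begin{lemma}[Violators gained little before]\label{lem:violators}
With probability at least $1-1/(2nT)$, all siblings $J',J''$ of every level $s$ satisfy
\begin{equation}\label{eq:violators}
\sum_{i\in V(J'')}\big(u^{J'}(i)-\theta_s\big)_+^2\le2^s\,\frac{dn}K.
\end{equation}
\end{lemma}

\begin{proof}
Fix $J'$ and $J''$. By \eqref{eq:compress} and Proposition~\ref{prop:baseline}(ii), the set $V(J'')$ is disjoint from $R_{J''}$. It also belongs to the family
\[
\mathcal V=\Big\{\{i:Z(i)-c^0_{J''}(i)-y(i)>\theta_s\}\ :\ Z\in\xi\mathcal C,\ y\in W\Big\}.
\]
This family does not depend on the algorithm's randomness. By Lemma~\ref{lem:signs}, it has at most $2^\beta(n+1)^r\le e^{d-\Lambda}$ members.

Fix all randomness except the marks of $J'$, which determines $u^{J'}$. Call $U\in\mathcal V$ \emph{heavy} if $\sum_{i\in U}(u^{J'}(i)-\theta_s)_+^2>2^sdn/K$. By Lemma~\ref{lem:sampling}, a given heavy set is disjoint from $R_{J''}$ with probability at most $e^{-d}$. So, except with probability $e^{-\Lambda}=1/(6nT^3)$, every heavy set meets $R_{J''}$. In that case $V(J'')$ is not heavy. There are fewer than $T$ pairs of siblings, and a union bound completes the proof.
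\end{proof}

Let $\rho_s=8\Lambda2^{s/2}$, and note that $\rho_{s+1}\ge\rho_s+\theta_s$. For a window $J$ of level $s$, put $f^J=(u^J-\rho_s)_+$.

\begin{lemma}[Growth of the norm]\label{lem:norm}
If \eqref{eq:violators} holds for all siblings, then every window $J$ of level $s$ satisfies
\[
\|f^J\|_2\le s\sqrt{2^sdn/K}.
\]
\end{lemma}

\begin{proof}
We use induction on the level. At level $0$ we have $u^J\le1\le\rho_0$. Let $J$ have level $s+1$. A suffix of $J$ either lies in $J''$ or contains it, so
\[
u^J=\max\{u^{J'}+g_{J''},\ u^{J''}\}\le u^{J'}+u^{J''}.
\]
If $i\notin V(J'')$, then $g_{J''}(i)\le\theta_s$ by Lemma~\ref{lem:gains}. The equality above then gives
\[
f^J(i)\le\max\{f^{J'}(i),f^{J''}(i)\}.
\]
If $i\in V(J'')$, the inequality above gives
\[
f^J(i)\le f^{J''}(i)+\big(u^{J'}(i)-\theta_s\big)_+.
\]
Combining the two cases with the triangle inequality and \eqref{eq:violators},
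\[
\|f^J\|_2\le\sqrt{\|f^{J'}\|_2^2+\|f^{J''}\|_2^2}+\sqrt{2^sdn/K}\le(s+1)\sqrt{2^{s+1}dn/K}.\qedhere
\]
\end{proof}

\begin{proposition}[Regret bound]\label{prop:regret}
If \eqref{eq:violators} holds for all siblings, then the regret bound of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
We have $g_{[T]}\le u^{[T]}\le\rho_L+f^{[T]}$ and $x\ge0$. By Lemma~\ref{lem:gains} and the Cauchy--Schwarz inequality,
\[
\Reg(x)\le4+\rho_L\|x\|_1+\|f^{[T]}\|_2\|x\|_2.
\]
Now apply Lemma~\ref{lem:norm} and $L\le\Lambda$.
\end{proof}

\subsubsection{Memory}

Call a window $F$ \emph{light} if $\|u^F\|_2^2\le130\Lambda^2n|F|$. If \eqref{eq:violators} holds for all siblings, then every window is light. Indeed, for $F$ of level $s$, Lemma~\ref{lem:norm} and $K\ge d$ give
\[
\|u^F\|_2^2\le2n\rho_s^2+2\|f^F\|_2^2\le(128\Lambda^2+2L^2)n2^s\le130\Lambda^2n2^s.
\]

\begin{lemma}[Stack size]\label{lem:stacks}
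Suppose that all windows ending by round $t$ are light. After round $t$, a current sampler with slope $\gamma$ has at most $65L^2\Lambda^2nT/\gamma$ tokens in total, marked or not.
\end{lemma}

\begin{proof}
Partition the elapsed part of the sampler's window into at most $L$ windows $D$, following the binary expansion of its length. Any suffix of the elapsed part meets each $D$ in a suffix of $D$, possibly empty. So the height of stack $i$ is at most
\[
T\sum_D\ \max_{I\text{ a suffix of }D}\big(g_I(i)-\gamma|I|\big).
\]
Let $I$ be a nonempty suffix of $D$, and let $F\subseteq D$ be the smallest window that contains $I$. Then $F$ ends where $D$ does, and $|I|\ge|F|/2$. Using $a-b\le a^2/(4b)$ for $b>0$,
\[
g_I(i)-\gamma|I|\le u^F(i)-\frac{\gamma|F|}2\le\frac{u^F(i)^2}{2\gamma|F|}.
\]
For each $D$ there are at most $L$ possible windows $F$. Bound the maximum by the sum over these windows, sum over $i$, and use that each $F$ is light.
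\end{proof}

\begin{proposition}[Memory bound]\label{prop:memory}
With probability at least $1-1/(nT)$, inequality \eqref{eq:violators} holds for all siblings and no sampler ever holds more than $2M$ marked tokens.
\end{proposition}

\begin{proof}
Fix a round $t$ and a sampler whose window contains $t$. Fix all randomness except the marks of that window. This determines whether all windows ending by round $t$ are light. If they are, then by Lemma~\ref{lem:stacks} the number of marked tokens after round $t$ is binomial with mean at most
\[
\frac{16K\gamma}{nT}\cdot\frac{65L^2\Lambda^2nT}\gamma\le260K\Lambda^4\le M.
\]
It exceeds $2M$ with probability at most $e^{-M/3}$. There are at most $TL^2\le T^3$ choices of a round and a sampler, and $T^3e^{-M/3}\le1/(2nT)$. So the probability that all windows are light and yet some sampler overflows is at most $1/(2nT)$. Add the failure probability of Lemma~\ref{lem:violators}.
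\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the event of Proposition~\ref{prop:memory}, the algorithm runs identically with and without the abort rule. Proposition~\ref{prop:regret} then gives the regret bound.

With the abort rule, the state always consists of the round number and the following.
\begin{itemize}
\item At most $L^2$ samplers, each with at most $2M$ records of $O(\Lambda)$ bits. (A stack has height at most $T^2$.)
\item At most $L$ pools, each with at most $2LM$ members of $O(\Lambda)$ bits.
\item At most $L$ compressed prices, each named by $\beta\le K$ bits.
\end{itemize}
The total is $O(K\Lambda^7)$ bits.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Short certificates}

\begin{proposition}\label{prop:examples}
In each of the following cases, $\beta_X(N)=O(m\log(nN))$ for $N\ge2$.
\begin{enumerate}[(a)]
\item $X$ is the vertex set of a polytope $\{x\ge0:Ax=b\}\subseteq[0,1]^n$, where $A$ has $m$ rows.
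\item $X$ is the set of paths between two given vertices of a directed graph on $m$ vertices.
\item $X$ is the set of bases of a matroid of rank $m$, or of common bases of two such matroids. This includes spanning trees and arborescences on $m+1$ vertices.
\item $X$ is the set of perfect matchings of a graph on $m$ vertices.
\end{enumerate}
\end{proposition}

The proof needs no bound on the size of dual solutions, by the following lemma.

\begin{lemma}[Subspaces give certificates]\label{lem:subspaces}
Let $\mathcal U$ be a finite family of subspaces of $\R^n$, each of dimension at most $k$. Suppose that for every $z\ge0$, some member of $\mathcal U$ contains a vector $y\le z$ with $h(y)\ge h(z)$. Then $X$ has a certificate family at resolution $N$ of size at most $|\mathcal U|(nN+1)^k$.
\end{lemma}

\begin{proof}
For $z\in\{0,\dots,N\}^n$, take such a $y$ and let $z'=\lceil y\rceil_+$. Then $y\le z'\le z$, so $h(z')=h(z)$. The vector $z'$ is determined by which of the $nN$ inequalities $y(i)>j$ hold, for $i\in[n]$ and $0\le j<N$. Apply Lemma~\ref{lem:signs} to each subspace.
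\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
We apply Lemma~\ref{lem:subspaces} with $k=O(m)$ and $|\mathcal U|\le(2n)^{O(m)}$.

(a) Take $y=A^\top\lambda$, where $\lambda$ is an optimal dual solution. It lies in the row space of $A$.

(b) Let $\pi(a)$ be the minimum of $h(z)$ and the distance from the source to the vertex $a$. For an arc from $a$ to $a'$, set $y(aa')=\pi(a')-\pi(a)$. Then $y\le z$, every path in $X$ has $y$-length $h(z)$, and $y$ lies in a fixed subspace of dimension at most $m$.

(c) Loops belong to no solution, so we set $y=0$ on them and delete them. Recall that a basis has minimum cost if and only if every element outside it is a most expensive element of its fundamental circuit. Let $B$ be a minimum-cost basis, ordered by cost. Let $\phi(e)$ be the last element of the shortest prefix of $B$ that spans $e$, and set $y(e)=z(\phi(e))$. Then $y=z$ on $B$. By the criterion above, $y\le z$ and $B$ has minimum cost for $y$. The map $\phi$ depends only on the ordered basis, so $y$ lies in one of at most $n^m$ subspaces of dimension $m$. With loops deleted, this construction works for costs of any sign.

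For two matroids we use Frank's weight-splitting theorem \cite{Fra81}. It states that if $B$ is a minimum-cost common basis, then $z=z_1+z_2$, where $B$ is a minimum-cost basis of the $j$-th matroid under $z_j$. Apply the construction to each $z_j$, and add the two resulting vectors.

(d) By Edmonds' theorem in its laminar form \cite[Chapters~25--26]{Sch03}, there are a laminar family $\mathcal L$ of odd vertex sets and reals $\lambda_U$, $U\in\mathcal L$, with the following properties. We have $\lambda_U\ge0$ when $|U|>1$, we have $\sum_U\lambda_U=h(z)$, and every edge $e$ satisfies
\[
y(e):=\sum_{U\in\mathcal L:\ e\text{ leaves }U}\lambda_U\le z(e).
\]
A perfect matching leaves each odd set at least once and each singleton exactly once. Hence $h(y)\ge h(z)$. There are $m^{O(m)}$ laminar families on $m\le2n$ points, each with fewer than $2m$ members.
\end{proof}

\subsection{Implementation in small work space}

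Let $X\subseteq\{0,1\}^n$. A \emph{certifying solver} has read access to a nonnegative integer cost vector $z$ with entries at most $\poly(nT)$, and it returns an optimal $x\in X$. When $z\le nT^2$, it also returns a $\beta$-bit string from which any entry of a certificate for $z$ can be decoded. We require that solving and decoding are deterministic, take time $\poly(n,T)$, and use $S_0$ bits including the output.

\begin{theorem}[Space-preserving reduction]\label{thm:efficient}
Suppose that $X$ has a certifying solver and that the losses are rationals of $O(\Lambda)$ bits. Then the algorithm of Theorem~\ref{thm:main} can be run in time $\poly(n,T)$ per round and in $O(K\Lambda^7+S_0)$ bits, work space included.
\end{theorem}

\begin{proof}
The solver computes $\Pi$. Any entry of $g_t$ can be obtained from $c_t$ and $O(L)$ compressed prices. Each sampler first updates its existing records and then generates new ones, aborting as soon as it overflows. It remains to implement Lemma~\ref{lem:prices}.

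Let $Q$ be the face of $[0,1]^n$ on which $z(i)=1$ when $v(i)=0$, and $z(i)=0$ when $v(i)\ge1$. All free coordinates of $Q$ belong to pools, so a point of $Q$ fits in memory. Start at a vertex $z^1$ of $Q$, and let $k=(nT)^2$. For $j=1,\dots,k$, let $x^j$ be the solver's solution for $z^j$. Let $z^{j+1}$ be the projection of $z^j+\xi(x^j-v)$ onto $Q$, which is computed by clipping. On the free coordinates, $|x^j(i)-v(i)|\le1$. The standard bound for projected gradient steps \cite{Zin03} gives, for every $c\in Q$,
\[
\frac1k\sum_j\ip{c-z^j}{x^j-v}\le\frac n{2\xi k}+\frac{\xi n}2=\frac1T.
\]
Let $\mu$ be uniform over the iterates $x^j$, with mean $\bar x$, and let $\bar z$ be the average of the $z^j$. Since $\ip{z^j}{x^j}=h(z^j)$ and $h$ is concave,
\[
\ip c{\bar x-v}\le h(\bar z)-\ip{\bar z}v+1/T\qquad\text{for all }c\in Q.
\]
Because $\bar x\in[0,1]^n$, the maximum of the left side over the whole cube is attained on $Q$. Rounding $\bar z$ up to multiples of $\xi$ therefore yields \eqref{eq:prices}.

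All iterates $z^j$ are multiples of $\xi\omega\eta_L=1/\poly(nT)$, so after scaling they are valid inputs to the solver. To sample from $\mu$, draw the index $j$ in advance. We store only the current iterate, the running sum and one solution.
\end{proof}

On a graph with $m$ vertices, Dijkstra's algorithm, Prim's algorithm and the Hungarian method each run in $O(m)$ words beyond their read-only input. They return distance labels, a tree with its costs, and vertex potentials, respectively. These decode to certificates as in parts (b), (c) and (a) of the proof above. So $\beta$ and $S_0$ are $\Ot(m)$ for shortest paths, spanning trees and bipartite perfect matchings.

\section{Lower bound}\label{sec:lower}

Identify a function $\pi:[m]\to[q]$ with its graph in $[m]\times[q]$, and let $n=mq$ with $q\ge2$. We consider two decision sets. The first consists of all such functions. These are the end-to-end paths, and also the spanning trees, of a path with $m$ edges in which each edge has $q$ parallel copies. The second has $q=m$ and consists of all permutations.

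\begin{theorem}[Memory--regret lower bound]\label{thm:lower}
For either decision set and every algorithm with $S\ge1$ bits, there is an oblivious loss sequence on which the expected regret against some decision is at least
\[
\frac m{160}\min\Big\{T,\ \sqrt{nT/\min\{S,n\}}\Big\}.
\]
If $q\ge16$ and $S\le m/2-1$, the bound improves to $mT/4$.
\end{theorem}

Both sets have $\|x\|_1=m$, $\|x\|_2=\sqrt m$ and $\beta=\Ot(m)$. So Theorem~\ref{thm:main}, together with the trivial bound $mT$, matches this up to polylogarithmic factors for all $S\ge m\polylog(nT)$. The lower bound allows unlimited computation within a round and free access to a random string.

\begin{lemma}[A short message sees few blocks]\label{lem:info}
Let $c\in\{0,1\}^n$ have a product law $P$, and let $B_1,\dots,B_k\subseteq[n]$ be disjoint. Let $P_j$ have density $\ell_j$ with respect to $P$, where $\ell_j$ depends only on the coordinates in $B_j$ and $|\ell_j-1|\le\lambda\le1/2$. Let $F$ be a function of $c$ with at most $2^{S'}$ values, and write $P^F$ and $P_j^F$ for its laws. Then
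\[
\sum_j\KL(P^F\,\|\,P_j^F)\le2\lambda^2S'.
\]
\end{lemma}

\begin{proof}
The density of $P_j^F$ with respect to $P^F$ is $1+\Delta_j$, where $\Delta_j=\E_P[\ell_j-1\mid F]$. We have $\E_P\Delta_j=0$ and $|\Delta_j|\le1/2$, so
\[
\KL(P^F\,\|\,P^F_j)=\E_P[-\ln(1+\Delta_j)]\le\E_P\Delta_j^2.
\]
Also, $|\Delta_j|$ is at most $\lambda$ times the $\ell_1$ distance between the law of $c|_{B_j}$ given $F$ and its unconditional law. Pinsker's inequality gives $\E_P\Delta_j^2\le2\lambda^2I(c|_{B_j};F)$. The blocks are independent, so these mutual informations sum to at most $H(F)\le S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We give input distributions that are hard for every deterministic algorithm, whose rules may depend on $t$. The theorem then follows by averaging.

\paragraph{Hard distribution.}
Let $S'=\min\{S,n\}$ and $\eps=\frac1{40}\min\{1,\sqrt{n/(S'T)}\}$. For $E\subseteq[m]\times[q]$, draw all losses independently from $\{0,1\}$, with mean $1/2-\eps$ on $E$ and mean $1/2$ elsewhere. Let $P_E$ be the resulting law of the sequence of memory states. The adversary takes $E=\pi$ for a uniformly random decision $\pi$.

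A \emph{neighbor} of $\pi$ is obtained by changing one value in the case of functions, and by swapping two values in the case of permutations. There are at least $n/4$ neighbors $\pi'$. The sets $\pi'\setminus\pi$ are disjoint and have size at most two. Lowering the means on one such set changes the law of a loss vector by a density within $1\pm5\eps$.

Given the earlier states, the next state is a function of the current loss vector with at most $2^{S'}$ values. The chain rule and Lemma~\ref{lem:info} therefore give
\[
\sum_{\pi'}\KL(P_\pi\,\|\,P_{\pi\cup\pi'})\le50\eps^2S'T.
\]
For a uniformly random neighbor, the expected divergence is at most $200\eps^2S'T/n\le1/8$. By Pinsker's and Jensen's inequalities, $\E\TV(P_\pi,P_{\pi\cup\pi'})\le1/4$.

Draw $\pi$ uniformly, then $a\in[m]$ uniformly, and then $\pi'$ uniformly among the neighbors with $\pi'(a)\ne\pi(a)$. Then $\pi'$ is a uniform neighbor of $\pi$, and $(\pi,\pi',a)$ has the same law as $(\pi',\pi,a)$. The triangle inequality through $P_{\pi\cup\pi'}$ gives $\E\TV(P_\pi,P_{\pi'})\le1/2$.

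Let $p(\pi,a)$ be the expected fraction of rounds, under $P_\pi$, in which the play agrees with $\pi$ at $a$. A play cannot agree with both $\pi$ and $\pi'$ at $a$, so
\[
p(\pi,a)+p(\pi',a)\le1+\TV(P_\pi,P_{\pi'}).
\]
Hence $\E\,p(\pi,a)\le3/4$. Each disagreement costs $\eps$ in expectation, so the expected regret against $\pi$ is at least $\eps mT/4$. This proves the first bound.

\paragraph{Small memory.}
Draw $\pi$ uniformly, and in every round let the loss be $0$ on $\pi$ and $1$ elsewhere. A fixed decision agrees with $\pi$ in at least $m/2$ places with probability at most $2^m(q/2)^{-m/2}\le2^{-m/2}$. In a given round, the algorithm has at most $2^S\le2^{m/2-1}$ possible plays. So with probability at least $1/2$, each of them has loss at least $m/2$, while $\pi$ has loss $0$. Summing over the rounds gives $mT/4$.
\end{proof}

\section{Conclusion}\label{sec:con}

Online linear optimization needs little more memory than it takes to write down one optimality certificate. For permutations, and for paths and spanning trees in multigraphs, the resulting trade-off between memory and regret is optimal up to polylogarithmic factors. Several questions remain.
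\begin{enumerate}[(i)]
\item Certificate length is a sufficient condition, and we do not claim that it is necessary for every $X$. Is there a parameter that characterizes the memory needed for $\poly(n)\sqrt T$ regret? Short paths in a large graph are a natural test case.
\item Can the same bounds on memory be achieved under semi-bandit or bandit feedback, with regret growing as $\sqrt T$?
\item We have not optimized the logarithmic factors or the running time. Can a round be implemented with only polylogarithmically many calls to the offline solver?
\end{enumerate}

\begin{thebibliography}{SWXZ22}
\bibitem[ABL14]{ABL14} J.-Y. Audibert, S. Bubeck and G. Lugosi. Regret in online combinatorial optimization. \emph{Mathematics of Operations Research}, 2014.
\bibitem[ACNS23]{ACNS23} A. Aamand, J. Y. Chen, H. L. Nguyen and S. Silwal. Improved space bounds for learning with experts. arXiv:2303.01453, 2023.
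\bibitem[AFK+26]{AFK26} H. Asi, V. Feldman, S. Kale, T. Koren, M. Singhal and K. Talwar. A few experts suffice: Near-optimal (private) online learning with limited subscriptions. arXiv:2612.28113, 2026.
\bibitem[Ass25]{Ass25} S. Assadi. A simple $(1-\eps)$-approximation semi-streaming algorithm for maximum (weighted) matching. \emph{TheoretiCS}, 2025.
\bibitem[BGW+26]{BGW26} V. Braverman, S. Garg, C. Wang, D. P. Woodruff and S. Zhou. Online learning with limited information in the sliding window model. arXiv:2601.03533, 2026.
\bibitem[BS80]{BS80} J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{Journal of Algorithms}, 1980.
\bibitem[CCD12]{CCD12} E. Cohen, G. Cormode and N. Duffield. Don't let the negatives bring you down: Sampling from streams of signed updates. In \emph{SIGMETRICS}, 2012.
\bibitem[Cla95]{Cla95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 1995.
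\bibitem[CMS07]{CMS07} N. Cesa-Bianchi, Y. Mansour and G. Stoltz. Improved second-order bounds for prediction with expert advice. \emph{Machine Learning}, 2007.
\bibitem[CO18]{CO18} A. Cutkosky and F. Orabona. Black-box reductions for parameter-free online learning in Banach spaces. In \emph{COLT}, 2018.
\bibitem[DGS15]{DGS15} A. Daniely, A. Gonen and S. Shalev-Shwartz. Strongly adaptive online learning. In \emph{ICML}, 2015.
\bibitem[Fra81]{Fra81} A. Frank. A weighted matroid intersection algorithm. \emph{Journal of Algorithms}, 1981.
\bibitem[HM00]{HM00} S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica}, 2000.
\bibitem[HW09]{HW09} D. P. Helmbold and M. K. Warmuth. Learning permutations with exponential weights. \emph{Journal of Machine Learning Research}, 2009.
\bibitem[KV05]{KV05} A. Kalai and S. Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences}, 2005.
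\bibitem[KWK10]{KWK10} W. M. Koolen, M. K. Warmuth and J. Kivinen. Hedging structured concepts. In \emph{COLT}, 2010.
\bibitem[Mat02]{Mat02} J. Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.
\bibitem[PR23]{PR23} B. Peng and A. Rubinstein. Near optimal memory-regret tradeoff for online learning. In \emph{FOCS}, 2023.
\bibitem[PZ23]{PZ23} B. Peng and F. Zhang. Online prediction in sub-linear space. In \emph{SODA}, 2023. arXiv:2207.07974.
\bibitem[Sch03]{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem[Sha14]{Sha14} O. Shamir. Fundamental limits of online and distributed algorithms for statistical learning and estimation. In \emph{NIPS}, 2014.
\bibitem[SWXZ22]{SWXZ22} V. Srinivas, D. P. Woodruff, Z. Xu and S. Zhou. Memory bounds for the experts problem. In \emph{STOC}, 2022.
\bibitem[TW03]{TW03} E. Takimoto and M. K. Warmuth. Path kernels and multiplicative updates. \emph{Journal of Machine Learning Research}, 2003.
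\bibitem[WZZ23]{WZZ23} D. P. Woodruff, F. Zhang and S. Zhou. On robust streaming for learning with experts: Algorithms and lower bounds. In \emph{NeurIPS}, 2023.
\bibitem[Zin03]{Zin03} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
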